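\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,dsfont}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the Second-Order Coding Theorems\\
for Mean and Variance Cost Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mahmood and Wagner determined the optimal second-order coding rate of a
discrete memoryless channel whose codeword cost is constrained in mean and
in variance, and showed that feedback strictly increases it. We give a
short, self-contained proof of these results. One random code yields both
achievability statements. Its letters are i.i.d.\ until a tail of length
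about $n^{3/4}$, which steers the total cost to a prescribed value. With
feedback, the encoder withholds any extra cost that the transmission turns
out not to need, and this gives an explicit gain in rate. The converse
reduces to two cases, settled by the law of large numbers and the central
limit theorem. The proof uses no constant-composition codes, no
Berry--Esseen estimates and no minimizer of the underlying moment problem.
\end{abstract}

\begin{IEEEkeywords}
Channel coding, cost constraints, feedback, random coding, second-order
coding rate.
\end{IEEEkeywords}

\section{Introduction}

A discrete memoryless channel (DMC) supports reliable communication at
every rate below its capacity. When each input letter $a$ has a cost $c(a)$
and the budget per letter is $\Gamma$, the limit becomes the capacity-cost
function $C(\Gamma)$ \cite{CK}. At blocklength $n$ and a fixed error
probability, the best rate typically differs from this limit by a multiple
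of $n^{-1/2}$. The multiple is called the second-order coding rate (SOCR)
\cite{Strassen,Hayashi,PPV}.

The answer depends on how the budget is enforced. If it binds every
codeword, the SOCR is a Gaussian quantile \cite{Hayashi,KV}. If it binds
only on average, even the strong converse fails \cite{KV}. Mahmood and
Wagner \cite{MW} proposed the intermediate requirement
\begin{align}
\E\left[\sum_{i=1}^n c(X_i)\right]\le n\Gamma,\qquad
\Var\left(\sum_{i=1}^n c(X_i)\right)\le nV. \label{eq:constraint}
\end{align}
They found the optimal SOCR under \eqref{eq:constraint} through matching
converse and achievability bounds, and proved that feedback improves it
\cite[Theorems 1--3]{MW}.

Their achievability proof finds a three-point minimizer of a moment
problem, draws codewords from the three corresponding type classes, and
changes measure among the resulting output distributions. Their feedback
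proof is a separate and longer analysis of a timid/bold scheme \cite{WSA}
that switches distribution halfway through the block. Later papers compare
\eqref{eq:constraint} with the per-codeword constraint \cite{MWvar} and
treat Gaussian channels using mixtures of spheres
\cite{MWgauss,MWmulti}. Most recently, Mahmood, Wagner and Wilde \cite{MWW}
extended the non-feedback result to classical--quantum channels and
sharpened its remainder to $O(\log n)$. They show that the minimizer has two
points, and they combine two constant-composition codes by means of a
header. They do not consider feedback.

This paper proves all three theorems of \cite{MW}, in both their rate and
their error-probability forms, from one description of the decoding event.
Suppose that the total cost is $n\Gamma+\sqrt n\,U$ and the rate is
$C(\Gamma)+r/\sqrt n$. Then, in the limit, decoding fails when
\begin{align}
Z+C'(\Gamma)\,U\le r, \label{eq:event}
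\end{align}
where $Z$ is a Gaussian variable produced by the channel noise. Without
feedback, $U$ is independent of $Z$. With feedback, we may let it depend
on $Z$.

The simplification comes from fixing the cost at the end of the block. We
send i.i.d.\ letters for all but about $n^{3/4}$ channel uses, and then send
i.i.d.\ letters at whichever cost level brings the total to its target. This
tail is long enough that the level stays close to $\Gamma$, where $C$ is
nearly linear. It is short enough that its own fluctuations are negligible.
Hence the central limit theorem is applied once, to an i.i.d.\ sum, and the
analysis is the same whether or not the target depends on feedback. The
feedback gain is then visible in \eqref{eq:event}: when $Z>r$, a positive
$U$ is wasted, and the cost saved by cancelling it can be spent elsewhere.

Several ingredients come from earlier work. The decoder is analyzed by
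Shannon's threshold argument \cite{Shannon}, which is applied to feedback
codes in \cite{WSA}. The i.i.d.\ sum is the cost-tilted information density
of Kostina and Verd\'u \cite{KV}. A short block that absorbs the cost
fluctuations of an i.i.d.\ codeword appears in save-and-transmit coding
\cite{OU,FTO}, where the block comes first and carries no information.
Returning to the nominal cost when transmission goes well is an idea of
\cite{MW}. Our converse is a Verd\'u--Han bound \cite{VH} and, like those of
\cite{Hayashi,MW}, it separates the input types near the optimum from the
rest. We take Shtarkov's maximum-likelihood weights \cite{Shtarkov} as the
reference measure, so that one fixed, bounded information density serves
for all types. We do not recover the $O(\log n)$ remainder of \cite{MWW},
and we do not claim that our feedback gain is optimal.

\section{Preliminaries}

The channel $W$ has a finite input alphabet $\mathcal A$, a finite output
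alphabet $\mathcal B$ and a cost function $c:\mathcal A\to[0,c_{\max}]$.
Outputs that no input can produce are discarded. An input distribution $P$
has cost $c(P)=\sum_aP(a)c(a)$ and induces the output distribution $PW$.
Logarithms are natural, $\Phi$ is the standard Gaussian distribution
function, and $x^+=\max(x,0)$. For $\gamma\ge\Gamma_0:=\min_ac(a)$, let
\begin{align}
C(\gamma):=\max_{P:\,c(P)\le\gamma}I(P,W), \label{eq:capcost}
\end{align}
and let $\Gamma^*$ be the least $\gamma$ at which $C$ reaches its maximum.
Since $I(P,W)$ is concave in $P$, the nondecreasing function $C$ is concave,
and therefore strictly increasing on $[\Gamma_0,\Gamma^*]$. In particular,
if $\gamma\in(\Gamma_0,\Gamma^*)$, then $C(\gamma)>0$ and every maximizer in
\eqref{eq:capcost} has cost exactly $\gamma$.

We work throughout under the hypotheses of \cite{MW}. The parameters
$\Gamma\in(\Gamma_0,\Gamma^*)$ and $V\in(0,\infty)$ are fixed, the maximizer
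$P^*$ at $\Gamma$ is unique, and the dispersion $V(\Gamma)$ defined below is
positive. We write $\lambda:=C'(\Gamma)$, which is positive by
concavity.\footnote{The theorems are stated in terms of $C'(\Gamma)$, so they
presuppose that it exists. This is taken as known in \cite{MW} and listed as
a hypothesis in \cite{MWW}. We use differentiability only at the point
$\Gamma$.} Put $Q^*:=P^*W$ and
\begin{align*}
\imath(a,b)&:=\log\frac{W(b|a)}{Q^*(b)},&
D_a&:=D\big(W(\cdot|a)\,\|\,Q^*\big),\\
\sigma^2=V(\Gamma)&:=\sum_aP^*(a)\Var_{Y\sim W(\cdot|a)}\big(\imath(a,Y)\big),&
R_n(r)&:=C(\Gamma)+\frac r{\sqrt n}.
\end{align*}
The following optimality condition is standard (see \cite[Theorem 1]{KV}).

\begin{proposition}\label{prop:kkt}
For every $a\in\mathcal A$,
\begin{align}
D_a\le C(\Gamma)+\lambda\,(c(a)-\Gamma), \label{eq:kkt}
\end{align}
with equality if $P^*(a)>0$. Moreover, $Q^*(b)>0$ for every $b\in\mathcal B$.
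\end{proposition}

\textit{Proof:} See Appendix \ref{app:kkt}.

\begin{definition}
An $(n,R)$ code conveys one of $M=\lceil e^{nR}\rceil$ equally likely
messages in $n$ channel uses. The encoder and decoder may share randomness
that is independent of the message and the channel. In a code with feedback,
the input $X_i$ may also depend on the past outputs $Y^{i-1}$. The code is an
$(n,R,\Gamma,V)$ code if \eqref{eq:constraint} holds, the moments being taken
over the message, the code and the channel.
\end{definition}

Let $\bar P_{\mathrm e}(n,R,\Gamma,V)$ be the infimum of the average error
probability over $(n,R,\Gamma,V)$ codes without feedback. Let
$M^*(n,\epsilon,\Gamma,V)$ be the largest $\lceil e^{nR}\rceil$ for which
this infimum is at most $\epsilon$. The corresponding quantities with
feedback are $\bar P_{\mathrm{e,fb}}$ and $M^*_{\mathrm{fb}}$.

\begin{definition}
A real random variable $U$ is \emph{admissible} if $\E[U]\le0$ and
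$\Var(U)\le V$.
\end{definition}

Thus \eqref{eq:constraint} says that $u(X^n)$ is admissible, where
\begin{align*}
u(x^n):=\frac1{\sqrt n}\sum_{i=1}^n\big(c(x_i)-\Gamma\big).
\end{align*}

From now on, $Z$ is a centered Gaussian variable of variance $\sigma^2$, and
$\Phi_\sigma(z):=\Phi(z/\sigma)$ is its distribution function. Besides the
inequalities of Markov and Chebyshev and the basic rules of weak convergence,
we use only the following case of Lindeberg's central limit theorem
\cite[Theorem 27.2]{Billingsley}. Suppose that, for each $n$, $T_n$ is a sum
of at most $n$ independent centered variables, all bounded by a constant not
depending on $n$, and that $\Var(T_n)/n\to\sigma^2$. Then $T_n/\sqrt n$
converges in distribution to $Z$. The distribution functions converge
uniformly, because $\Phi_\sigma$ is continuous. We write $o_P$ and $O_P$ for
orders in probability.

\section{Main Results}

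\begin{definition}[\cite{MW}]
For $a\in\mathbb R$ and $v>0$, let $\mathcal K(a,v)$ be the infimum of
$\E[\Phi(\Pi)]$ over random variables $\Pi$ with $\E[\Pi]\ge a$ and
$\Var(\Pi)\le v$.
\end{definition}

The substitution $\Pi=(r-\lambda U)/\sigma$ gives
\begin{align}
K(r):=\mathcal K\left(\frac r{\sqrt{V(\Gamma)}},
\frac{C'(\Gamma)^2V}{V(\Gamma)}\right)
=\inf_{U\text{ admissible}}\E\big[\Phi_\sigma(r-\lambda U)\big].
\label{eq:K}
\end{align}
The last expectation equals $\Prob(Z+\lambda U\le r)$ when $U$ is
independent of $Z$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item The infimum in \eqref{eq:K} is unchanged if $U$ is required to have
mean zero and to take finitely many values.
\item $K$ is a continuous, strictly increasing map of $\mathbb R$ onto
$(0,1)$.
\item $K(r)<\Phi_\sigma(r)$ for every $r$.
\end{enumerate}
\end{lemma}

\textit{Proof:} See Appendix \ref{app:K}.

Fix $\epsilon\in(0,1)$. By Lemma \ref{lem:K}, we may define
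\begin{align*}
r^*:=\max\{r\in\mathbb R:K(r)\le\epsilon\}=K^{-1}(\epsilon).
\end{align*}
The next three theorems are Theorems 1--3 of \cite{MW}, with an explicit gain
added to the third.

\subsection{Non-Feedback Converse}

\begin{theorem}\label{thm:conv}
We have
\begin{align*}
\limsup_{n\to\infty}
\frac{\log M^*(n,\epsilon,\Gamma,V)-nC(\Gamma)}{\sqrt n}\le r^*,
\end{align*}
and, for every $r\in\mathbb R$,
\begin{align*}
\liminf_{n\to\infty}\bar P_{\mathrm e}(n,R_n(r),\Gamma,V)\ge K(r).
\end{align*}
\end{theorem}

\textit{Proof:} See Section \ref{sec:conv}.

\textit{Proof Outline:} Lemma \ref{lem:pointwise} bounds the contribution of
a codeword $x^n$ to the error probability in terms of $u(x^n)$ alone.
Averaging over the code gives the objective in \eqref{eq:K}.

\subsection{Non-Feedback Achievability}

\begin{theorem}\label{thm:ach}
We have
\begin{align*}
\liminf_{n\to\infty}
\frac{\log M^*(n,\epsilon,\Gamma,V)-nC(\Gamma)}{\sqrt n}\ge r^*,
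\end{align*}
and, for every $r\in\mathbb R$,
\begin{align*}
\limsup_{n\to\infty}\bar P_{\mathrm e}(n,R_n(r),\Gamma,V)\le K(r).
\end{align*}
\end{theorem}

\textit{Proof:} See Section \ref{sec:ach}.

\textit{Proof Outline:} We use the code of Lemma \ref{lem:code} with a cost
target that ignores the channel output.

\subsection{Feedback Improves the SOCR}

By Lemma \ref{lem:K}, the function
\begin{align*}
\Delta(r):=\sigma\,\big(1-\Phi_\sigma(r)\big)\big(\Phi_\sigma(r)-K(r)\big)
\end{align*}
is continuous and strictly positive.

\begin{theorem}\label{thm:fb}
We have
\begin{align*}
\liminf_{n\to\infty}
\frac{\log M^*_{\mathrm{fb}}(n,\epsilon,\Gamma,V)-nC(\Gamma)}{\sqrt n}
\ge r^*+\Delta(r^*)>r^*,
\end{align*}
and, for every $r\in\mathbb R$,
\begin{align*}
\limsup_{n\to\infty}\bar P_{\mathrm{e,fb}}(n,R_n(r),\Gamma,V)<K(r).
\end{align*}
\end{theorem}

\textit{Proof:} See Section \ref{sec:fb}.

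\textit{Proof Outline:} We use the same code, but cancel a positive cost
target whenever $Z>r$. This leaves the error event unchanged, does not raise
the second moment, and lowers the mean. Adding the saving back as a constant
increases the rate.

\begin{remark}
The codes behind Theorems \ref{thm:ach} and \ref{thm:fb} also satisfy the
stricter condition $\E[c(X_i)]\le\Gamma$ for every $i$, which is considered
in \cite{MW}. The feedback code consults the channel output at only one time.
\end{remark}

\section{Supplementary Lemmas}

The first lemma is used for the converse. Let $\hat Q$ denote the empirical
distribution of $y^n$, put $q(y^n):=\prod_{i=1}^n\hat Q(y_i)$, and define
\begin{align}
\Lambda(x^n,y^n):=\log\frac{W(y^n|x^n)}{q(y^n)}
=\sum_{i=1}^n\imath(x_i,y_i)-nD(\hat Q\|Q^*). \label{eq:Lambda}
\end{align}

\begin{lemma}\label{lem:pointwise}
Fix $s\in\mathbb R$ and $L>0$, and let
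$G_n(x^n):=\Prob\big(\Lambda(x^n,Y^n)\le nR_n(s)\big)$, where
$Y^n\sim W(\cdot|x^n)$. Then
\begin{align*}
\liminf_{n\to\infty}\ \min_{x^n:\,u(x^n)\le L}
\Big[G_n(x^n)-\Phi_\sigma\big(s-\lambda u(x^n)\big)\Big]\ge0.
\end{align*}
\end{lemma}

\begin{IEEEproof}
Choose a minimizer $x^n$ for each $n$. Pass to a subsequence along which the
lower limit is attained and the type of $x^n$ converges to some $P$. Since
$u(x^n)\le L$, we have $c(P)\le\Gamma$.

Suppose that $P\ne P^*$. By Chebyshev's inequality, the joint type of
$(x^n,Y^n)$ converges in probability to $P(a)W(b|a)$. Hence, by
\eqref{eq:Lambda}, $\Lambda(x^n,Y^n)/n$ converges in probability to
\begin{align*}
\sum_aP(a)D_a-D(PW\|Q^*)=I(P,W).
\end{align*}
This is less than $C(\Gamma)$ because $P^*$ is unique. Thus $G_n(x^n)\to1$,
which suffices.

Suppose that $P=P^*$. Drop the divergence in \eqref{eq:Lambda}, and note that
$\sum_iD_{x_i}\le nC(\Gamma)+\lambda\sqrt n\,u(x^n)$ by \eqref{eq:kkt}. This
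gives
\begin{align*}
G_n(x^n)\ge\Prob\left(\frac1{\sqrt n}\sum_{i=1}^n
\big(\imath(x_i,Y_i)-D_{x_i}\big)\le s-\lambda u(x^n)\right).
\end{align*}
The summands are independent, centered and uniformly bounded, and their
average variance tends to $\sigma^2$. By the central limit theorem, the right
side is $\Phi_\sigma(s-\lambda u(x^n))+o(1)$.
\end{IEEEproof}

The second lemma contains all of the coding.

\begin{lemma}\label{lem:code}
Let $\xi$ take finitely many values and be independent of $Z$. Let
$h(\xi,z)$ be a bounded function that, for each value of $\xi$, has finitely
many discontinuities in $z$. If $U:=h(\xi,Z)$ is admissible, then for every
$r\in\mathbb R$,
\begin{align}
\limsup_{n\to\infty}\bar P_{\mathrm{e,fb}}(n,R_n(r),\Gamma,V)
\le\Prob(Z+\lambda U\le r). \label{eq:code}
\end{align}
If $h$ does not depend on $z$, the same bound holds for $\bar P_{\mathrm e}$.
\end{lemma}

\begin{IEEEproof}
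We may assume that $\E[U]<0$ and $\Var(U)<V$. Indeed, these strict
inequalities hold after $h$ is replaced by $(1-\eta)h-\eta$ with
$0<\eta<1$. The replacement changes $U$ by $O(\eta)$ uniformly, and the right
side of \eqref{eq:code} is right-continuous in $r$, so the general case
follows as $\eta\downarrow0$.

Let $m=\lceil n^{3/4}\rceil$ and $k=n-m$. Fix $\delta>0$ with
$[\Gamma-\delta,\Gamma+\delta]\subset(\Gamma_0,\Gamma^*)$. For each $\gamma$
in this interval, fix any maximizer $P_\gamma$ in \eqref{eq:capcost}, so that
$c(P_\gamma)=\gamma$ and $I(P_\gamma,W)=C(\gamma)$.

\medskip\noindent\textbf{Distribution of the Input}

Each message has its own independent seed, known to both terminals. The seed
consists of a copy of $\xi$ and $n$ independent uniform variables, with which
the letters are drawn. The encoder first sends the \emph{head}
$X_1,\dots,X_k$, i.i.d.\ according to $P^*$. It then computes
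\begin{align*}
A_n&:=\sum_{i\le k}\big(c(X_i)-\Gamma\big),&
Z_n&:=\frac1{\sqrt n}\sum_{i\le k}\big(\imath(X_i,Y_i)-D_{X_i}\big),\\
U_n&:=h(\xi,Z_n),&
B_n&:=\sqrt n\,U_n-A_n.
\end{align*}
Here $\sqrt n\,U_n$ is the target for the excess cost, and $B_n$ is the part
of it that remains to be spent. Finally, the encoder sends the \emph{tail}
$X_{k+1},\dots,X_n$, conditionally i.i.d.\ according to $P_\gamma$, where
\begin{align*}
\gamma:=\Gamma+\frac{B_n}{m}\,\mathds 1\big(|B_n|\le\delta m\big).
\end{align*}
For each $n$, the level $\gamma$ takes finitely many values. If $h$ does not
depend on $z$, then $Z_n$ is not needed and no feedback is used.

The summands of $Z_n$ are i.i.d.\ and bounded, with mean zero and variance
$\sigma^2$, and they are independent of $\xi$. The central limit theorem and
the continuous mapping theorem give
\begin{align}
(Z_n,U_n)\to(Z,U)\quad\text{in distribution}. \label{eq:clt}
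\end{align}
Also, $U_n$ is bounded and $A_n$ is a sum of bounded, centered i.i.d.\
variables, so
\begin{align}
\E[B_n^4]=O(n^2). \label{eq:fourth}
\end{align}

\medskip\noindent\textbf{Checking the Cost Constraint}

By construction,
\begin{align*}
\sqrt n\,\big(u(X^n)-U_n\big)
=-B_n\,\mathds 1\big(|B_n|>\delta m\big)+\sum_{i>k}\big(c(X_i)-\gamma\big).
\end{align*}
The first term has second moment at most
$\E[B_n^4]/(\delta m)^2=O(\sqrt n)$. Given $\gamma$, the second is a sum of
centered i.i.d.\ variables, so its second moment is at most $mc_{\max}^2$.
Both bounds are $o(n)$, and hence $u(X^n)-U_n\to0$ in $L^2$. Since $U_n$ is
bounded, \eqref{eq:clt} now shows that the mean and variance of $u(X^n)$
converge to those of $U$. Thus \eqref{eq:constraint} holds for large $n$. The
head letters have expected cost $\Gamma$ and the tail letters share a common
expected cost, so we also have $\E[c(X_i)]\le\Gamma$ for every $i$.

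\medskip\noindent\textbf{Analysis of the Error Probability}

Given $y^n$, the decoder runs the encoder of each message on that message's
seed and on $y^n$. This produces a word $x^n$ and a level $\gamma$. (If a
summand of $Z_n$ equals $-\infty$, set $Z_n=0$. This almost surely does not
happen for the transmitted message.) The decoder chooses a message that
maximizes the score
\begin{align*}
S:=\prod_{i\le k}\frac{W(y_i|x_i)}{Q^*(y_i)}\,
\prod_{i>k}\frac{W(y_i|x_i)}{P_\gamma W(y_i)},
\end{align*}
with the convention $0/0=0$.

Fix $y^n$ and average over the seed. Given $\xi$ and the head, the second
product has mean at most one. The first product has mean one. So $S$ has mean
at most one for every $y^n$. The seed of a wrong message is independent of
$Y^n$, and by Markov's inequality its score exceeds $nM$ with probability at
most $1/(nM)$. The union bound gives
\begin{align}
\Prob(\text{error})\le\Prob\big(\log S\le\log(nM)\big)+\frac1n,
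\label{eq:shannon}
\end{align}
where $S$ now denotes the score of the transmitted message.

By the equality case of Proposition \ref{prop:kkt}, the head contributes
exactly
\begin{align}
kC(\Gamma)+\lambda A_n+\sqrt n\,Z_n \label{eq:head}
\end{align}
to $\log S$. Given $\gamma$, the tail contributes $m$ i.i.d.\ terms of mean
$C(\gamma)$. Each has second moment at most $2|\mathcal B|$, because
$\log^2(p/p')\le\log^2p+\log^2p'$ and $p\log^2p\le1$ for $p,p'\in(0,1]$.
Their sum is therefore $mC(\gamma)+O_P(\sqrt m)$. By \eqref{eq:fourth},
$B_n=O_P(\sqrt n)$. Hence $\gamma\to\Gamma$ in probability, and
$m(\gamma-\Gamma)=B_n$ with probability tending to one. Since $C$ is
differentiable at $\Gamma$, the tail contributes
\begin{align}
mC(\Gamma)+\lambda B_n+o_P(\sqrt n). \label{eq:tail}
\end{align}
When we add \eqref{eq:head} and \eqref{eq:tail}, the cost fluctuation $A_n$
of the head cancels:
\begin{align*}
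\log S=nC(\Gamma)+\sqrt n\,(Z_n+\lambda U_n)+o_P(\sqrt n).
\end{align*}
By \eqref{eq:clt}, $(\log S-nC(\Gamma))/\sqrt n$ converges in distribution to
$Z+\lambda U$. Since $\log(nM)=nC(\Gamma)+r\sqrt n+O(\log n)$, the upper
limit of the right side of \eqref{eq:shannon} is at most
$\Prob(Z+\lambda U\le r)$.
\end{IEEEproof}

\section{Proof of Non-Feedback Converse}\label{sec:conv}

Fix $s<r$ and $L>0$. Consider any code without feedback that satisfies
\eqref{eq:constraint} and has $M\ge e^{nR_n(r)}$ messages. The weights $q$
sum to at most one on each type class, so
$\sum_{y^n}q(y^n)\le(n+1)^{|\mathcal B|}$. Once the randomness of the code is
fixed, each $y^n$ is decoded to a single message. Therefore
\begin{align*}
\Prob\big(\text{correct decoding},\ \Lambda(X^n,Y^n)\le nR_n(s)\big)
\le\frac1M\sum_{y^n}e^{nR_n(s)}q(y^n)
\le(n+1)^{|\mathcal B|}e^{-(r-s)\sqrt n}=o(1).
\end{align*}
The variable $U:=u(X^n)$ is admissible, so $\Prob(U>L)\le V/L^2$ by
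Chebyshev's inequality. Using Lemma \ref{lem:pointwise} and then
\eqref{eq:K}, we obtain
\begin{align*}
\Prob(\text{error})&\ge\E[G_n(X^n)]-o(1)\\
&\ge\E\big[\Phi_\sigma(s-\lambda U)\big]-\Prob(U>L)-o(1)\\
&\ge K(s)-\frac V{L^2}-o(1),
\end{align*}
where the $o(1)$ terms do not depend on the code. Let $n\to\infty$, then
$L\to\infty$ and $s\uparrow r$. Since $K$ is continuous,
\begin{align*}
\liminf_{n\to\infty}\ \inf_{R\ge R_n(r)}\bar P_{\mathrm e}(n,R,\Gamma,V)
\ge K(r).
\end{align*}
This contains the second claim of Theorem \ref{thm:conv}. If $r>r^*$, then
$K(r)>\epsilon$, so $M^*(n,\epsilon,\Gamma,V)\le\lceil e^{nR_n(r)}\rceil$ for
large $n$. Letting $r\downarrow r^*$ gives the first claim.

\section{Proof of Non-Feedback Achievability}\label{sec:ach}

Let $\xi$ be admissible and take finitely many values. Lemma \ref{lem:code}
with $h(\xi,z)=\xi$ gives
\begin{align*}
\limsup_{n\to\infty}\bar P_{\mathrm e}(n,R_n(r),\Gamma,V)
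\le\E\big[\Phi_\sigma(r-\lambda\xi)\big].
\end{align*}
By Lemma \ref{lem:K}, the infimum of the right side over such $\xi$ is
$K(r)$. This is the second claim of Theorem \ref{thm:ach}. If $r<r^*$, then
$K(r)<\epsilon$, so $\log M^*(n,\epsilon,\Gamma,V)\ge nR_n(r)$ for large $n$.
Letting $r\uparrow r^*$ gives the first claim.

\section{Proof of Feedback Achievability}\label{sec:fb}

Fix $r\in\mathbb R$ and $0<\eta\le\frac12(\Phi_\sigma(r)-K(r))$. By Lemma
\ref{lem:K}, there is an admissible $\xi$, with mean zero and finitely many
values, such that $\E[\Phi_\sigma(r-\lambda\xi)]\le K(r)+\eta$. The function
$\Phi_\sigma$ is increasing with slope less than $1/(2\sigma)$, so
\begin{align}
\frac{\Phi_\sigma(r)-K(r)}2
\le\E\big[\Phi_\sigma(r)-\Phi_\sigma(r-\lambda\xi)\big]
\le\frac{\lambda\,\E[\xi^+]}{2\sigma}. \label{eq:plus}
\end{align}
Take $\xi$ independent of $Z$, and define
\begin{align*}
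\xi':=\xi-\xi^+\,\mathds 1(Z>r),\qquad
d:=\E[\xi^+]\big(1-\Phi_\sigma(r)\big),\qquad
U:=\xi'+d.
\end{align*}
Then $\E[U]=0$. Since $|\xi'|\le|\xi|$, we also have
$\Var(U)\le\E[\xi^2]\le V$. Thus $U$ is admissible, and it has the form
required by Lemma \ref{lem:code}. By \eqref{eq:plus},
$\lambda d\ge\Delta(r)$.

The events $\{Z+\lambda\xi'\le r\}$ and $\{Z+\lambda\xi\le r\}$ coincide.
Indeed, $\xi'$ differs from $\xi$ only when $Z>r$ and $\xi>0$, and then
$\xi'=0$ and neither event occurs. Hence, for every $s\le r+\Delta(r)$,
\begin{align*}
\Prob(Z+\lambda U\le s)\le\Prob(Z+\lambda\xi'\le r)
=\Prob(Z+\lambda\xi\le r)\le K(r)+\eta.
\end{align*}
Applying Lemma \ref{lem:code} and letting $\eta\downarrow0$, we conclude that
\begin{align}
\limsup_{n\to\infty}\bar P_{\mathrm{e,fb}}(n,R_n(s),\Gamma,V)\le K(r)
\quad\text{whenever }s\le r+\Delta(r). \label{eq:shift}
\end{align}

If $r<r^*$, then $K(r)<\epsilon$, and \eqref{eq:shift} gives
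$\log M^*_{\mathrm{fb}}(n,\epsilon,\Gamma,V)\ge nR_n(r+\Delta(r))$ for large
$n$. Letting $r\uparrow r^*$ proves the first claim of Theorem \ref{thm:fb}.
For the second, fix $s\in\mathbb R$. Since $\Delta$ is continuous and
positive, there is an $r<s$ with $s\le r+\Delta(r)$. The upper limit in
\eqref{eq:shift} is then at most $K(r)<K(s)$.

\appendices

\section{Proof of Proposition \ref{prop:kkt}}\label{app:kkt}

Let $P$ be the mixture of $P^*$ and the point mass at $a$, with weights
$1-\theta$ and $\theta\in(0,1)$. Since $c(P^*)=\Gamma$ and $C$ lies below its
tangent at $\Gamma$,
\begin{align*}
I(P,W)\le C(c(P))\le C(\Gamma)+\lambda\theta\,(c(a)-\Gamma).
\end{align*}
On the other hand,
\begin{align*}
I(P,W)=(1-\theta)\big[C(\Gamma)+D(Q^*\|PW)\big]
+\theta\,D\big(W(\cdot|a)\,\|\,PW\big).
\end{align*}
Dropping $D(Q^*\|PW)\ge0$ and comparing gives
$D(W(\cdot|a)\|PW)\le C(\Gamma)+\lambda(c(a)-\Gamma)$. Let
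$\theta\downarrow0$ to obtain \eqref{eq:kkt}. Both sides of \eqref{eq:kkt}
have mean $C(\Gamma)$ under $P^*$, which forces equality on the support of
$P^*$. Finally, every $D_a$ is finite and every output is produced by some
input, so $Q^*$ is strictly positive.

\section{Proof of Lemma \ref{lem:K}}\label{app:K}

1) Replacing an admissible $U$ by $U-\E[U]\ge U$ does not increase the
objective. Next, partition the line into finitely many intervals, and replace
$U$ by its conditional mean given the interval that contains it. This keeps
the mean and does not increase the variance. Use intervals of length $1/L$ on
$[-L,L)$ together with the two remaining half-lines, and let the integer $L$
grow. The new variables converge to $U$ in $L^1$. Since $\Phi_\sigma$ is
Lipschitz, the objective converges as well.

2) $K$ is an infimum of functions of $r$ with a common Lipschitz constant, so
it is continuous. An admissible $U$ with mean zero satisfies
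$\Prob(|U|\le\sqrt{2V})\ge1/2$. Hence, for $s<r$,
\begin{align*}
K(r)\ge K(s)+\frac12\min_{|u|\le\sqrt{2V}}
\big[\Phi_\sigma(r-\lambda u)-\Phi_\sigma(s-\lambda u)\big]>K(s).
\end{align*}
Chebyshev's inequality and the choice $U=0$ give
\begin{align*}
\left(1-\frac V{L^2}\right)\Phi_\sigma(r-\lambda L)\le K(r)\le\Phi_\sigma(r)
\qquad\text{for all }L>\sqrt V.
\end{align*}
So $K(r)\to0$ as $r\to-\infty$, and $K(r)\to1$ as $r\to\infty$.

3) We use the two-point perturbation of \cite[Theorem 1]{MWvar}. For
$\theta>0$, let $U=-V/\theta$ with probability $\theta^2/(V+\theta^2)$, and
let $U=\theta$ otherwise. This variable has mean zero and variance $V$, so
\begin{align*}
K(r)\le\Phi_\sigma(r-\lambda\theta)+\frac{\theta^2}V.
\end{align*}
Since $\Phi_\sigma'(r)>0$, the right side is less than $\Phi_\sigma(r)$ for
small $\theta$.

\begin{thebibliography}{99}

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
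Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{Strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons
Informationstheorie,'' in \emph{Trans. Third Prague Conf. Information
Theory}, 1962, pp. 689--723.

\bibitem{Hayashi}
M.~Hayashi, ``Information spectrum approach to second-order coding rate in
channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the
finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5,
2010.

\bibitem{KV}
V.~Kostina and S.~Verd\'u, ``Channels with cost constraints: Strong converse
and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015.

\bibitem{MW}
A.~Mahmood and A.~B. Wagner, ``Channel coding with mean and variance cost
constraints,'' arXiv:2401.16417, 2024.

\bibitem{WSA}
A.~B. Wagner, N.~V. Shende, and Y.~Altu\u{g}, ``A new method for employing
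feedback to improve coding performance,'' \emph{IEEE Trans. Inf. Theory},
vol.~66, no.~11, 2020.

\bibitem{MWvar}
A.~Mahmood and A.~B. Wagner, ``Improved channel coding performance through
cost variability,'' arXiv:2407.05260, 2024.

\bibitem{MWgauss}
A.~Mahmood and A.~B. Wagner, ``Channel coding for Gaussian channels with mean
and variance constraints,'' arXiv:2501.10953, 2025.

\bibitem{MWmulti}
A.~Mahmood and A.~B. Wagner, ``Channel coding for Gaussian channels with
multifaceted power constraints,'' arXiv:2511.14849, 2025.

\bibitem{MWW}
A.~Mahmood, A.~B. Wagner, and M.~M. Wilde, ``Communication over
classical--quantum channels under mean and variance cost constraints,''
arXiv:2612.12406, 2026.

\bibitem{Shannon}
C.~E. Shannon, ``Certain results in coding theory for noisy channels,''
\emph{Information and Control}, vol.~1, no.~1, 1957.

\bibitem{OU}
O.~Ozel and S.~Ulukus, ``Achieving AWGN capacity under stochastic energy
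harvesting,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

\bibitem{FTO}
S.~L. Fong, V.~Y.~F. Tan, and A.~\"Ozg\"ur, ``On achievable rates of AWGN
energy-harvesting channels with block energy arrival and non-vanishing error
probabilities,'' arXiv:1701.02088, 2017.

\bibitem{VH}
S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,''
\emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, 1994.

\bibitem{Shtarkov}
Yu.~M. Shtarkov, ``Universal sequential coding of single messages,''
\emph{Problems of Information Transmission}, vol.~23, no.~3, 1987.

\bibitem{Billingsley}
P.~Billingsley, \emph{Probability and Measure}, 3rd~ed. Wiley, 1995.

\end{thebibliography}

\end{document}
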